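\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\dif{\partial}
\def\ep{\varepsilon}
\def\WF{{\rm WF}}
\def\re{{\rm Re}\,}

\title{Effective hyperbolicity at characteristics of higher order and the Gevrey index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Bronshtein's theorem, a hyperbolic Cauchy problem with characteristics of order at most $m$ is well-posed in the Gevrey classes $s<m/(m-1)$ for all lower-order terms. We show that $m$ can be replaced by $\max\{2,\lfloor (m+\mu)/2\rfloor\}$, where $\mu$ bounds the order to which the localizations of the principal symbol vanish on their propagation cones. This is optimal for all $m\geq 3$ and $1\leq\mu\leq m$. No regularity of the characteristic set is assumed. In particular, the pointwise analogue of effective hyperbolicity yields the largest possible index $m/(m-2)$ when $m$ is even. When $m$ is odd it yields $(m+1)/(m-1)$ and, in general, no more.
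\end{abstract}

\section{Introduction}

Let
\[
P=D_0^M+\sum_{|\alpha|\leq M,\ \alpha_0<M}a_\alpha(x)D^\alpha,\qquad x=(x_0,x')\in\R^N,\quad M\geq 2,
\]
have coefficients in the Gevrey class $G^{s_0}$ near the origin, where $1<s_0\leq 1+1/(2M)$. We assume that the principal symbol $p(x,\xi)$ has only real zeros in $\xi_0$ for $x$ near $0$ and $\xi'\in\R^{N-1}$. As usual, well-posedness is understood to be uniform in the initial time.

\begin{definition}\rm
The Cauchy problem for $P$ is \emph{well-posed in $G^s$} if there are $c,\delta>0$ with the following property. For $|\tau|<\delta$, $f\in G^s(\R^N)$ and $g_j\in G^s(\R^{N-1})$, the problem
\[
Pu=f\ \text{ in }\ \Omega_\tau=\{c|x_0-\tau|+|x'|<\delta\},\qquad D_0^ju|_{x_0=\tau}=g_j\quad (j<M)
\]
has a solution in $G^s(\Omega_\tau)$, which is unique in $C^M(\Omega_\tau)$. The \emph{Gevrey strong hyperbolicity index} $G(p)$ is the supremum of those $s$ for which this holds for all lower-order terms.
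\end{definition}

Bronshtein \cite{Br2} proved that $G(p)\geq m/(m-1)$ if the characteristics have order at most $m$. In the other direction, Ivrii \cite{Iv} proved that
\begin{equation}\label{eq:ivrii}
G(p)\leq m/(m-2)
\end{equation}
if $M=m\geq 3$, the coefficients of $p$ are analytic, and there is a characteristic of order $m$ over the origin (see also \cite{Ni17}). We ask which conditions on $p$ at a characteristic improve the first bound, and which make the second an equality.

Let $\rho=(x,\xi)$, $\xi\neq 0$, be a characteristic of order $m_\rho$. The localization $p_\rho$ is the term of degree $m_\rho$ in the Taylor series of $p$ at $\rho$. It is a hyperbolic polynomial on $\R^{2N}$ with respect to the $\xi_0$ direction $\theta$. Let $\Gamma_\rho$ be the component of $\theta$ in $\{p_\rho\neq 0\}$. With $J(x,\xi)=(-\xi,x)$, the propagation cone and the lineality of $p_\rho$ are
\[
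C_\rho=\{v\mid Jv\cdot Y\geq 0\text{ for all }Y\in\Gamma_\rho\},\qquad \Lambda_\rho=\{v\mid p_\rho(\cdot+v)=p_\rho\}.
\]
Consider the conditions
\[
{\rm (T)}\quad C_\rho\cap\Lambda_\rho=\{0\},\qquad\qquad {\rm (S)}\quad p_\rho\text{ is strictly hyperbolic on }\R^{2N}/\Lambda_\rho.
\]
For $m_\rho=2$, (S) is automatic and (T) means effective hyperbolicity. Ivrii conjectured, and Iwasaki and Nishitani proved, that this pointwise condition gives $C^\infty$ well-posedness for all lower-order terms, whatever the shape of the double characteristic set (see \cite{Ni24}).

For $m\geq 3$, Nishitani \cite{Ni17} obtained the index $m/(m-2)$ from (T) and (S) under an additional hypothesis: the characteristics of order $m$ form a smooth manifold $\Sigma$ with $T_\rho\Sigma=\Lambda_\rho$. Related $C^\infty$ results, which restrict the lower-order terms, are in \cite{KWN}. The manifold hypothesis is unstable under perturbations of $p$ that leave $p_\rho$ unchanged, since these can create characteristics of intermediate orders which violate (T). To our knowledge it was not known whether (T) and (S) alone suffice, as they do for $m=2$. We settle this as a special case of a general bound.

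Let $\mu_\rho$ be \emph{the highest order to which $p_\rho$ vanishes at a point of $C_\rho\setminus\{0\}$}. Then $1\leq\mu_\rho\leq m_\rho$ by Lemma \ref{lem:mu}. Condition (T) says that $\mu_\rho<m_\rho$, while (T) and (S) together give $\mu_\rho=1$.

\begin{thm}\label{thm:main}
Let $\nu\geq 2$, and assume that
\begin{equation}\label{eq:hyp}
\Big\lfloor\frac{m_\rho+\mu_\rho}{2}\Big\rfloor\leq\nu
\end{equation}
at every characteristic $\rho$ over the origin. Then, whatever the lower-order terms, the Cauchy problem is well-posed in $G^s$ for $s_0<s<\nu/(\nu-1)$.
\end{thm}

Thus (T) by itself always improves Bronshtein's index when $m\geq 3$.

\begin{thm}\label{thm:opt}
Let $1\leq\mu<m$ with $m-\mu$ even, and put $\nu=(m+\mu)/2$. There is a hyperbolic symbol $p$ of order $m$ on $\R^3$, with coefficients in $G^s$ for all $s>1$, such that:
\begin{itemize}
\item[\rm(i)] at each characteristic $\rho$ of order $m$ over the origin, $\mu_\rho=\mu$ and $p_\rho$ vanishes to order at most $\mu$ outside $\Lambda_\rho$;
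\item[\rm(ii)] the other characteristics over the origin have order at most $\mu$;
\item[\rm(iii)] $G(p)=\nu/(\nu-1)$.
\end{itemize}
\end{thm}

It follows that Theorem \ref{thm:main} is optimal in each class $\{m_\rho\leq m,\ \mu_\rho\leq\mu\}$ with $m\geq 3$. Indeed, if $m-\mu$ is odd one uses the example for $(m,\mu-1)$ when $\mu>1$, and \eqref{eq:ivrii} for $\prod_{j=1}^m(\xi_0-jx_0\xi_1)$ when $\mu=1$. If $\mu=m$ one takes $p=\xi_0^m$. The case $\mu=1$ of the two theorems answers the question above.

\begin{cor}\label{cor:parity}
Let $M=m\geq 3$, and assume {\rm(T)} and {\rm(S)} at every multiple characteristic over the origin.
\begin{itemize}
\item[\rm(i)] If $m$ is even, then $G(p)\geq m/(m-2)$. Equality holds if $p$ is analytic and has a characteristic of order $m$ over the origin.
\item[\rm(ii)] If $m$ is odd, then $G(p)\geq (m+1)/(m-1)$, with equality for some $p$.
\end{itemize}
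\end{cor}

So the manifold hypothesis can be dropped exactly when $m$ is even. For example, (i) applies to $\det(\xi_0-\xi_1(x_0A+B(x)))$, where $A$ is real symmetric of even size $m\geq 4$ with simple eigenvalues, and $B(x)=O(|x|^2)$ is any real symmetric matrix of class $G^{s_0}$. If the manifold hypothesis is kept, the same method weakens (S).

\begin{thm}\label{thm:mfd}
Theorem \ref{thm:main} remains true if, at any of the points $\rho$, \eqref{eq:hyp} is replaced by the following conditions: {\rm(T)} holds; $m_\rho\leq 2\nu$; $p_\rho$ vanishes to order at most $\nu$ outside $\Lambda_\rho$; and $\rho$ lies on a smooth manifold $\Sigma$ of characteristics of order $m_\rho$ with $T_\rho\Sigma=\Lambda_\rho$.
\end{thm}

For $m\geq 4$ and $\nu=m/2$, this gives the index of \cite{Ni17} while allowing $p_\rho$ to have zeros of order up to $m/2$ outside $\Lambda_\rho$. Our method is confined to $s<2$, so it does not recover the case $m=3$ of \cite{Ni17}. We do not study the endpoint $s=\nu/(\nu-1)$.

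The proof starts from the weight $\langle\xi\rangle^\kappa\arg(\psi+iw)$ which Nishitani \cite{Ni26}, following \cite{BN3,BN4}, uses for non-effectively hyperbolic double characteristics. This weight has size $\langle\xi\rangle^\kappa$, but its derivative gains a factor $w^{-1}$ in the layer $|\psi|\leq w$ where the operator degenerates. In \cite{Ni26} the function $\psi$ comes from a normal form along a smooth manifold, and here we have neither. Instead, a two-point inequality (Proposition \ref{pro:two}) shows that at each scale the degenerate set lies in a thin layer around a spacelike Lipschitz hypersurface. We then add up one such weight for each dyadic scale.

We apply the weight to the FBI transform, in the manner of \cite{Sj,Ma}; the required formula is proved in the Appendix. The result is a propagation theorem (Theorem \ref{thm:micro}) of the kind known below Bronshtein's index from \cite{Wa,KW}. Theorem \ref{thm:opt} is proved in Section \ref{sec:opt}.

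\section{Preliminaries}

After replacing $a_\alpha(x)$ by $a_\alpha(\chi(x)x)$, with a cutoff $\chi\in G_0^{s_0}$ equal to $1$ near $0$, we may assume that $P$ is hyperbolic on $\R^N$ with coefficients constant outside a compact set. We may also assume $\nu\leq M$, since \eqref{eq:hyp} always holds for $\nu=M$. In this section $Z=(x,\xi)$ stays in a fixed compact set and $0<y\leq 1$. At a non-characteristic point we put $m_Z=0$ and $\Gamma_Z=\R^{2N}$.

\subsection{Estimates of the principal symbol}

The two lemmas of this subsection are essentially known \cite{Br2,Wa,KW}; we include short proofs. Write
\[
p=\prod_{j=1}^M\ell_j,\qquad \ell_j(Z)=\xi_0-\lambda_j(x,\xi'),\qquad \lambda_1\leq\cdots\leq\lambda_M.
\]
The ordered roots of a smooth family of monic real-rooted polynomials are locally Lipschitz \cite{Br1}. In particular the order of a zero of $p$, or of $p_\rho$, equals its multiplicity in $\xi_0$. We also use G\aa rding's results that $\Gamma_\rho$ is convex and that the zeros of $z\mapsto p_\rho(Y-z\theta)$ are positive for $Y\in\Gamma_\rho$ \cite[Section 8.7]{Ho}. Put
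\[
W(Z,y)=|p(Z-iy\theta)|=\prod_{j}|\ell_j(Z)-iy|,\qquad p^Z(X)=\sum_{|\alpha|\leq M}\dif^\alpha p(Z)X^\alpha/\alpha!.
\]
Then $W(Z,y)\geq y^M$, and $W(Z,y)\geq cy^{m_\rho}$ for $Z$ near $\rho$.

\begin{lem}\label{lem:W}
We have
\begin{gather}
W(Z',y')\leq C_RW(Z,y)\quad\text{if }\ |Z'-Z|+y'\leq Ry,\label{eq:slow}\\
|\dif^\alpha p(Z)|\leq C_\alpha y^{-|\alpha|}W(Z,y).\label{eq:der}
\end{gather}
\end{lem}

\begin{proof}
The first estimate follows from the Lipschitz continuity of the $\ell_j$. It gives $|p^Z(yX)|\leq|p(Z+yX)|+Cy^{M+1}\leq CW(Z,y)$ for real $|X|\leq 1$. All norms on polynomials of degree at most $M$ are equivalent, so \eqref{eq:der} holds for $|\alpha|\leq M$. For $|\alpha|>M$ it follows from $W\geq y^M$.
\end{proof}

\begin{lem}\label{lem:mh}
Let $K\subset\Gamma_\rho$ be compact and $R>0$. There is $c>0$ such that
\begin{equation}\label{eq:mh}
|p^Z(y(X-iY))|\geq cW(Z,y)
\end{equation}
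for $|Z-\rho|\leq c$, $y\leq c$, $Y\in K$ and real $|X|\leq R$. Moreover $K\subset\Gamma_Z$ for these $Z$.
\end{lem}

\begin{proof}
We may assume that $K$ is convex and contains $\theta$, and that $m=m_\rho\geq 1$. Since $p^Z(yX-iyY)=p^{Z+yX}(-iyY)+O(y^{M+1})$, by \eqref{eq:slow} it is enough to treat $X=0$.

Let $I$ be the set of the $m$ indices with $\ell_j(\rho)=0$. For $j\in I$ the quotient $\ell_j(\rho+\sigma Y)/\sigma$ is bounded. Any limit point $z$ of it, as $\sigma\to 0$ and $Y\to Y_0\in K$, satisfies $p_\rho(Y_0-z\theta)=0$ and so is positive. Also $(Y\cdot\nabla)^mp(\rho)=m!\,p_\rho(Y)\neq 0$. Hence we can fix $\delta>0$ such that, for $Z$ near $\rho$ and $Y\in K$, the function $f(\sigma)=p(Z+\sigma Y)$ satisfies $|f^{(m)}|\geq c$ on $[-\delta,\delta]$, and $\pm\ell_j(Z\pm\delta Y)>0$ for $j\in I$.

Choose a zero $\sigma_j\in(-\delta,\delta)$ of $\ell_j(Z+\sigma Y)$ and put $\Pi(\sigma)=\prod_{j\in I}(\sigma-\sigma_j)$. From $|\ell_j(Z+\sigma Y)|\leq C|\sigma-\sigma_j|$ we obtain
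\[
|f|\leq C|\Pi|,\qquad |\Pi(-iy)|\geq cW(Z,y).
\]
Thus $f=g\Pi$, where $g(\sigma)$ is the divided difference of $f$ at the $\sigma_j$ and $\sigma$. By the Hermite--Genocchi formula $m!\,g$ is an average of $f^{(m)}$, so $|g|\geq c$ and $|g'|\leq C$. Therefore
\[
|p^Z(\sigma Y)-g(0)\Pi(\sigma)|\leq Cy|\Pi(-iy)|,\qquad -y\leq\sigma\leq y.
\]
The expression on the left is the modulus of a polynomial of degree at most $M$. So the same bound, with another $C$, holds at $\sigma=-iy$. This proves \eqref{eq:mh}.

Dividing \eqref{eq:mh} by $y^{m_Z}$ and letting $y\to 0$ shows that $p_Z\neq 0$ on $K$. Hence $K\subset\Gamma_Z$.
\end{proof}

\subsection{A two-point inequality}

For $B\subset\R^{2N}$ let $B^*=\{v\mid b\cdot v\geq 0\text{ for all }b\in B\}$. Thus $C_\rho=(J^{-1}\Gamma_\rho)^*$. Since $J\nabla x_0=\theta$ is interior to $\Gamma_\rho$, the $x_0$ component of every nonzero $v\in C_\rho$ is positive.

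\begin{lem}\label{lem:mu}
At every characteristic, $\mu_\rho\geq 1$.
\end{lem}

\begin{proof}
We argue as in Tucker's lemma on skew-symmetric matrices. As $0\notin\Gamma_\rho$, we have $C_\rho\neq\{0\}$. Suppose $C_\rho\cap\overline{\Gamma_\rho}=\{0\}$. By separation there is $b$ with $b\cdot v>0$ on $C_\rho\setminus\{0\}$ and $b\cdot Y\leq 0$ on $\Gamma_\rho$. The first property gives $Jb\in\Gamma_\rho$. The second inequality is strict because $\Gamma_\rho$ is open, and this contradicts $b\cdot Jb=0$.

So there is $v\neq 0$ in $C_\rho\cap\overline{\Gamma_\rho}$. Since $Jv\cdot Y>0$ on $\Gamma_\rho$ and $Jv\cdot v=0$, we have $v\in\dif\Gamma_\rho$. Hence $p_\rho(v)=0$.
\end{proof}

\begin{definition}\rm
A point $\rho$ has \emph{property $(H_\nu)$} if there are an open ball $U$ centered at $\rho$, a nonempty compact convex set $B$ with $JB\subset\Gamma_\rho$, and $c_1>0$ such that
\begin{equation}\label{eq:two}
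W(Z,y)+W(Z',y)\geq 2c_1\,y^\nu(y+|Z'-Z|)^\nu
\end{equation}
whenever $0<y\leq 1$, $Z,Z'\in U$ and $Z'-Z\in B^*$.
\end{definition}

By Lemma \ref{lem:mh} the set of such points is open. It contains all non-characteristic points.

\begin{pro}\label{pro:two}
If $\rho$ satisfies \eqref{eq:hyp}, or the conditions of Theorem \ref{thm:mfd}, then it has property $(H_\nu)$.
\end{pro}

\begin{proof}
Write $m=m_\rho$. In both cases $m\leq 2\nu$, in the first by Lemma \ref{lem:mu}. So $W(Z,y)\geq cy^{2\nu}$ near $\rho$, and we may assume $y\leq d\leq 1$, where $d=|Z'-Z|$. We have
\[
(v\cdot\nabla)^{m-j}\dif_{\xi_0}^jp(\rho)=(m-j)!\,\dif_{\xi_0}^jp_\rho(v).
\]
Let $E$ be a compact set of unit vectors at which $p_\rho$ vanishes to order at most $\mu\leq m$. Then there are a ball $U$ and $c>0$ such that for each $v\in E$ there is $j\leq\mu$ with
\begin{equation}\label{eq:top}
|(v\cdot\nabla)^{m-j}\dif_{\xi_0}^jp|\geq c\quad\text{in }U.
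\end{equation}

Assume \eqref{eq:hyp}. When $B$ runs through an exhaustion of $J^{-1}\Gamma_\rho$ by compact convex sets, $B^*$ decreases to $C_\rho$. The order of vanishing is upper semicontinuous, so we can fix $B$ such that $p_\rho$ vanishes to order at most $\mu_\rho$ on $B^*\setminus\{0\}$. For $v=(Z'-Z)/d\in B^*$ take $j\leq\mu_\rho$ as in \eqref{eq:top}, and put
\[
g(\sigma)=\dif_{\xi_0}^jp(Z+\sigma v),\qquad k=m-j.
\]
Form the divided difference of $g$ of order $k$, with $\lfloor k/2\rfloor+1$ nodes at $0$ and the remaining $\lceil k/2\rceil$ nodes at $d$. Its modulus is at least $c/k!$. By scaling, it is a linear combination, with universal coefficients, of $d^{i-k}g^{(i)}(0)$ and $d^{i-k}g^{(i)}(d)$ for $i\leq\lfloor k/2\rfloor$. Hence \eqref{eq:der} gives
\[
1\leq C\,d^{-m}(d/y)^{j+\lfloor k/2\rfloor}\big(W(Z,y)+W(Z',y)\big).
\]
Here $j+\lfloor k/2\rfloor=\lfloor(m+j)/2\rfloor\leq\nu$ and $d^{-m}\leq d^{-2\nu}$. This proves \eqref{eq:two}.

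Now assume the conditions of Theorem \ref{thm:mfd}. For $Z$ near $\rho$ let $Z_0$ be a nearest point of $\Sigma$ and $D(Z)=|Z-Z_0|$. If $D(Z)\geq y$, the unit vector $v=(Z-Z_0)/D(Z)$ is normal to $\Sigma$, so its distance from $\Lambda_\rho$ is at least $1/2$. Thus \eqref{eq:top} holds with some $j\leq\nu$. Since $\dif_{\xi_0}^jp$ vanishes to order $m-j$ at $Z_0$, Taylor's formula and \eqref{eq:der} give $W(Z,y)\geq cy^jD(Z)^{m-j}$. Consequently, for all $Z$ near $\rho$,
\[
W(Z,y)\geq cy^\nu(y+D(Z))^\nu.
\]
By (T) we can choose $B$ with $B^*\cap\Lambda_\rho=\{0\}$. The secants of $\Sigma$ near $\rho$ make an arbitrarily small angle with $\Lambda_\rho$. So $d\leq C(D(Z)+D(Z'))$ when $Z'-Z\in B^*$ and $U$ is small, and \eqref{eq:two} follows.
\end{proof}

\section{Time functions $\psi_y$ and the weight $\Psi$}

We construct a weight of size about $\ep$ whose gradient is large wherever $p$ is degenerate.

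\begin{pro}\label{pro:weight}
Assume $(H_\nu)$ at $\rho$. For small $\ep>0$ there are real $\Psi,a\in C^\infty(\R^{2N})$ such that
\begin{gather}
|\Psi|\leq C\ep|\log\ep|,\qquad |\nabla^2\Psi|\leq C,\label{eq:psi1}\\
\nabla\Psi(Z)\in a(Z)B,\qquad 0\leq a\leq C\ep^{1/2},\label{eq:psi2}\\
W(Z,\ep+a(Z))\geq c\,\ep^\nu\quad\text{for }Z\in U.\label{eq:psi3}
\end{gather}
The constants do not depend on $\ep$.
\end{pro}

\begin{proof}
For $y=\ep,2\ep,4\ep,\ldots$, $y\leq 1$, put
\[
S_y=\{Z\in U\mid W(Z,y)<c_1\ep^\nu\},\qquad w_y=\ep/y.
\]
By \eqref{eq:two}, $S_y$ is empty for $y\geq\ep^{1/2}$, and
\begin{equation}\label{eq:acausal}
Z,Z'\in S_y,\quad Z'-Z\in B^*\quad\Longrightarrow\quad |Z'-Z|<w_y.
\end{equation}
Let $H(v)=\max_{b\in B}b\cdot v$. For nonempty $S_y$ define, as in McShane's extension formula,
\[
\psi^0_y(Z)=\inf_{Z'\in S_y}H(Z-Z').
\]
Since $H$ is subadditive,
\begin{equation}\label{eq:sub}
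\psi_y^0(Z+v)-\psi^0_y(Z)\leq H(v).
\end{equation}
Let $Z\in S_y$. Then $\psi^0_y(Z)\leq 0$. If $Z'\in S_y$ and $H(Z-Z')\leq 0$, then $Z'-Z\in B^*$, so $H(Z-Z')\geq-Cw_y$ by \eqref{eq:acausal}. Therefore $|\psi_y^0|\leq Cw_y$ on $S_y$.

Let $\psi_y$ be the convolution of $\psi_y^0$ with a nonnegative mollifier of width $w_y$. It still satisfies \eqref{eq:sub}, and $H$ is the support function of $B$. Hence
\[
\nabla\psi_y\in B,\qquad |\nabla^2\psi_y|\leq C/w_y,\qquad |\psi_y|\leq Cw_y\ \text{ on }S_y.
\]
Summing over the $y$ with $S_y\neq\emptyset$, we put
\[
\Psi=-\ep\sum_y\arg(\psi_y+iw_y),\qquad a=\sum_y\frac{\ep w_y}{\psi_y^2+w_y^2},
\]
where $\arg$ takes values in $(0,\pi)$. There are $O(|\log\ep|)$ terms. The gradient of each term of $\Psi$ is $\nabla\psi_y$ times the corresponding term of $a$, which is at most $y$. Its Hessian is $O(\ep/w_y^2)=O(y^2/\ep)$. Summing geometric series and using the convexity of $B$, we obtain \eqref{eq:psi1} and \eqref{eq:psi2}.

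If $Z\in U\setminus S_\ep$, then \eqref{eq:psi3} holds because $W$ increases with $y$. Otherwise take the largest $y$ with $Z\in S_y$. Then $a(Z)\geq cy$ and $W(Z,2y)\geq c_1\ep^\nu$, so \eqref{eq:psi3} follows from \eqref{eq:slow}.
\end{proof}

\section{Conjugation by exponential weights}

Fix $s_1$ with $s_0<s_1<M/(M-1)$. Let $\mathcal E'$ be the space of compactly supported ultradistributions of class $G^{s_1}$. For $u\in\mathcal E'$ we have $|\hat u(\eta)|\leq C\exp(|\eta|^{1/s_1})$. Hence the FBI transform
\begin{equation}\label{eq:T}
T_hu(x,\xi)=(2\pi)^{-N}\int e^{ix\cdot\eta-|h\eta-\xi|^2/2h}\,\hat u(\eta)\,d\eta,\qquad 0<h\leq 1,
\end{equation}
satisfies
\begin{equation}\label{eq:apriori}
|T_hu(x,\xi)|\leq C\exp\big(C(\langle\xi\rangle/h)^{1/s_1}\big).
\end{equation}
Let $s>s_0$. We say that a point $\rho$ with $\xi\neq 0$ lies outside $\WF_s(u)$ if $|T_hu|\leq C\exp(-ch^{-1/s})$ in a fixed neighborhood of $\rho$, for some $c>0$. We need one standard property of this set, and a formula for the action of $P$. Both are proved in the Appendix.

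\begin{lem}\label{lem:WF}
If $u\in\mathcal E'$ is of class $G^s$ near $\bar x$, then $\WF_s(u)$ has no point over $\bar x$. Conversely, if $\WF_s(u)$ contains no $(\bar x,\xi)$ with $|\xi|=1$, then $u$ is of class $G^s$ near $\bar x$.
\end{lem}

\begin{pro}\label{pro:conj}
Let $0<\kappa_1<1/s_0$, and let $\Phi\in C^2(\R^{2N})$ be real with
\begin{equation}\label{eq:Phi}
|\nabla\Phi|+|\nabla^2\Phi|\leq C_0,\qquad |\Phi(Z+hX)-\Phi(Z)|\leq C_0h|X|^{\kappa_1}
\end{equation}
for all $Z,X$. For $u\in\mathcal E'$ put
\[
V=e^{-\Phi/h}T_hu,\qquad V^*(Z)=\sup_{|X|\leq 2h^{1/2}}|V(Z+X)|.
\]
Suppose that $Z=(x,\xi)$ lies in a fixed compact set, $h^{1/2}\leq y\leq 1$ and $|\nabla\Phi(Z)|\leq C_0y$. Then at $Z$ we have
\begin{multline*}
\big|e^{-\Phi/h}T_h(h^MPu)-p^Z(\nabla\Phi-iJ\nabla\Phi)\,V\big|\\
\leq C\big((y+h^{1/2}/y)W(Z,y)+h\big)V^*(Z)
+C\int_{|\zeta|\geq 1/y}e^{-c|\zeta|^{1/s_0}}V^*(x,\xi-h\zeta)\,d\zeta,
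\end{multline*}
where $C,c>0$ depend only on $P$, $C_0$, $\kappa_1$ and the compact set.
\end{pro}

\section{Microlocal estimates and existence of solution}

\begin{thm}\label{thm:micro}
Let $2\leq\nu\leq M$ and $s_0<s<\nu/(\nu-1)$, and assume $(H_\nu)$ at $\rho$. Let $\phi$ be real and smooth near $\rho$, with $\phi(\rho)=0$ and $J\nabla\phi(\rho)\in\Gamma_\rho$. If $u\in\mathcal E'$, $\rho\notin\WF_s(Pu)$, and $\WF_s(u)\subset\{\phi\geq 0\}$ near $\rho$, then $\rho\notin\WF_s(u)$.
\end{thm}

\begin{proof}
At $\kappa=1-1/\nu$ we have $2\kappa/(1+\kappa)=(2\nu-2)/(2\nu-1)<1/s_0$. So we can choose $\kappa,\kappa_1$ with
\[
1-\frac1\nu<\kappa<\frac1s,\qquad \max\Big\{\frac1s,\ \frac1{s_1},\ \frac{2\kappa}{1+\kappa}\Big\}<\kappa_1<\frac1{s_0}.
\]
Put $\ep=h^{1-\kappa}$. Since $\nu\geq 2$, as $h\to 0$ we have
\begin{equation}\label{eq:small}
h^{1/2}/\ep\to 0,\qquad h/\ep^\nu\to 0.
\end{equation}

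Let $K\subset\Gamma_\rho$ be a compact convex set containing $JB$ and a neighborhood of $J\nabla\phi(\rho)$. Let $\tilde\phi\in C_0^\infty(\R^{2N})$ equal $\phi+|Z-\rho|^2$ near $\rho$. Fix a ball $U_0=\{|Z-\rho|\leq 2r\}\subset U$ on which this equality holds, $J\nabla\tilde\phi\in K$, and Lemma \ref{lem:mh} applies with $R=\max_K|Y|$. We take $r$ so small that $U_0$ does not meet $\WF_s(Pu)$, and $\phi\geq 0$ on $U_0\cap\WF_s(u)$. With $\Psi$ from Proposition \ref{pro:weight}, set
\[
\Phi=\Psi+\ep\tilde\phi+h^{1-\kappa_1}(\tilde\phi-r^2/4)_+^3.
\]

We first check \eqref{eq:Phi}, uniformly for small $h$. The last two terms are $O(h^{1-\kappa_1})$ in $C^2$, hence also in the H\"older norm of order $\kappa_1$, so they satisfy \eqref{eq:Phi}. For $\Psi$, \eqref{eq:psi1} and \eqref{eq:psi2} give the first bound, and also
\[
h^{-1}|\Psi(Z+hX)-\Psi(Z)|\leq C(\ep^{1/2}|X|)^{\kappa_1}(h^{-\kappa}|\log h|)^{1-\kappa_1}\leq C|X|^{\kappa_1},
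\]
because $\kappa_1(1+\kappa)>2\kappa$. Note also that
\begin{equation}\label{eq:lower}
\Phi/h\geq-Ch^{-\kappa}|\log h|\quad\text{everywhere},\qquad h^{-\kappa}|\log h|=o(h^{-1/s}).
\end{equation}
Let $A=\sup_{U_0}|V|$. We claim that
\begin{equation}\label{eq:A}
A\leq C\exp(-ch^{-1/s}).
\end{equation}

Consider first the shell $r\leq|Z-\rho|\leq 2r$. The part where $\phi\leq-r^2/2$ is compact and disjoint from $\WF_s(u)$, so there $|V|\leq C\exp(-ch^{-1/s})$ by \eqref{eq:lower}. On the rest of the shell $\tilde\phi\geq r^2/2$, so $\Phi/h\geq ch^{-\kappa_1}$. The same bound then follows from \eqref{eq:apriori}.

Next let $|Z-\rho|\leq r$. By the convexity of $K$,
\[
J\nabla\Phi(Z)\in yK,\qquad y=a(Z)+\ep+3h^{1-\kappa_1}(\tilde\phi(Z)-r^2/4)_+^2.
\]
Here $\ep\leq y\leq Ch^{\sigma}$ for some $\sigma>0$. Lemma \ref{lem:mh} and \eqref{eq:psi3} give
\[
|p^Z(\nabla\Phi-iJ\nabla\Phi)|\geq cW(Z,y)\geq c'\ep^\nu.
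\]
Divide the estimate of Proposition \ref{pro:conj} by $W(Z,y)$. The terms are bounded as follows, uniformly in $Z$.
\begin{itemize}
\item The term containing $Pu$ is $O(\exp(-ch^{-1/s}))$, by \eqref{eq:lower}.
\item The first term on the right is $o(1)A$, by \eqref{eq:small}.
\item In the integral, the region $|\zeta|\leq r/2h$ contributes $o(1)A$, since there $V^*\leq A$ and $|\zeta|\geq ch^{-\sigma}$.
\item For $|\zeta|\geq r/2h$, \eqref{eq:apriori} and \eqref{eq:lower} give $V^*(x,\xi-h\zeta)\leq C\exp(C|\zeta|^{\kappa_1})$. This region contributes $O(\exp(-ch^{-1/s_0}))$.
\end{itemize}
Altogether $A\leq o(1)A+C\exp(-ch^{-1/s})$, which proves \eqref{eq:A}.

In the neighborhood $U_0\cap\{\tilde\phi<r^2/4\}$ of $\rho$ we have $\Phi/h\leq Ch^{-\kappa}|\log h|$. Hence \eqref{eq:A} shows that $\rho\notin\WF_s(u)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:mfd}]
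We use Bronshtein's theorem \cite{Br2} (see also \cite{Wa}) for the transpose ${}^tP$, in the following form. There is $c>0$ such that, for each $g\in G_0^{s_1}(\R^N)$, the equation ${}^tPv=g$ has a unique solution $v=Eg\in G^{s_1}(\R^N)$ vanishing for large positive $x_0$, and
\[
{\rm supp}\,Eg\subset{\rm supp}\,g+\{|x'|\leq-cx_0\}.
\]
The same holds with time reversed. The map $E$ is continuous by the closed graph theorem. Pairing a solution with $Eg$, as in Holmgren's argument, proves uniqueness in $C^M(\Omega_\tau)$.

For existence we may assume that the data have compact support. By the Gevrey analogue of the Cauchy--Kowalevsky theorem \cite{Ko}, there is $u_0\in G_0^s$ with the given Cauchy data such that $f-Pu_0$ is flat on $x_0=\tau$. We split this function into its parts in $x_0\geq\tau$ and $x_0\leq\tau$. Our hypotheses are invariant under time reversal. So it suffices to take $f\in G_0^s$ supported in $x_0\geq\tau$, and to find a solution of $Pu=f$ that vanishes for $x_0<\tau$ and is of class $G^s$ in a fixed neighborhood of $0$.

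The formula $\langle u,g\rangle=\int f\,Eg\,dx$ defines an ultradistribution of class $G^{s_1}$ which vanishes for $x_0<\tau$. It solves $Pu=f$, because $E\,{}^tPg=g$. We multiply $u$ by a cutoff equal to $1$ on a large ball, so that $u\in\mathcal E'$.

Put $q=|x'|^2+(|\xi|^2-1)^2$. By Proposition \ref{pro:two} and openness, $(H_\nu)$ holds at every point of
\[
\mathcal K=\{|x_0|\leq d,\ q\leq d\}
\]
if $d>0$ is small. By Lemma \ref{lem:mh} and compactness there is $0<b\leq 1$ such that $\phi=x_0+bq$ satisfies $J\nabla\phi(Z)\in\Gamma_Z$ on $\mathcal K$.

Let $|\tau|\leq bd/4$, and suppose that $\phi\leq bd/2$ somewhere on $\WF_s(u)\cap\mathcal K$. Let $\rho$ minimize $\phi$ on this compact set. By Lemma \ref{lem:WF}, at $\rho$ we have $\tau\leq x_0\leq bd/2$, and hence $q\leq 3d/4$. So $\rho$ is interior to $\mathcal K$. Theorem \ref{thm:micro}, applied to $\phi-\phi(\rho)$, gives a contradiction. By Lemma \ref{lem:WF}, $u$ is therefore of class $G^s$ in a neighborhood of $0$ that does not depend on $f$ or $\tau$.
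\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{The operators}

We write $(t,x,x_2)$ for $(x_0,x_1,x_2)$. Let $k=(m-\mu)/2$, so that $\nu=k+\mu$ and $m=k+\nu$. Fix distinct positive numbers $a_1,\ldots,a_k$ with sum $\nu$, and put $R=((t+x)^2+x^2)^{1/2}$. For functions $w,e,b$ of $x_2$, with $w$ and $e$ real, define
\begin{gather*}
L=\dif_t-\dif_x+ex^2\dif_2,\qquad L_i=L\quad(k<i\leq\nu),\\
L_i=\big(L+a_i(w\dif_2+3\dif_x)\big)\big(L+a_i(w\dif_2-\dif_x)\big)-a_i^2R^2\dif_2^2\quad(i\leq k),\\
P_{w,e,b}=L_\nu\cdots L_1-b\,\dif_2^{m-1}.
\end{gather*}
With $\ell=\xi_0-\xi_1+ex^2\xi_2$, the principal symbol is a constant multiple of the hyperbolic polynomial
\[
p=\ell^\mu\prod_{i=1}^k\Big(\big(\ell+a_i(w\xi_2+\xi_1)\big)^2-a_i^2(4\xi_1^2+R^2\xi_2^2)\Big).
\]

\begin{lem}\label{lem:geom}
If $w$ and $e$ are flat at $0$, then $p$ satisfies {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:opt}.
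\end{lem}

\begin{proof}
Let $\ell_0=\xi_0-\xi_1$. Over the origin, $p=\ell_0^\mu\prod(\ell_0+3a_i\xi_1)(\ell_0-a_i\xi_1)$. So the characteristics with $\xi_1\neq 0$ have order at most $\mu$. Up to scaling the others are $\rho=(0;0,0,\pm1)$, where
\[
p_\rho=\ell_0^\mu\prod_{i=1}^k\big((\ell_0+a_i\xi_1)^2-a_i^2(4\xi_1^2+R^2)\big).
\]
For $(t,x,\xi_1)\neq 0$ the $2k$ numbers $a_i(-\xi_1\pm(4\xi_1^2+R^2)^{1/2})$ are distinct and nonzero. Hence $p_\rho$ vanishes to order at most $\mu$ outside $\Lambda_\rho=\{t=x=\xi_0=\xi_1=0\}$. Since $t>0$ on $C_\rho\setminus\{0\}$, we get $\mu_\rho\leq\mu$. Finally, the vector $v$ defined by $Jv\cdot Y=\ell_0(Y)$ belongs to $C_\rho$ and satisfies $\ell_0(v)=0$. So $\mu_\rho=\mu$.
\end{proof}

For $w=\xi_2=1$ and $e=0$, all $\nu$ factors of $p$ vanish on the ellipse
\[
x=0,\qquad\xi_0=\xi_1,\qquad(1-\xi_1)(1+3\xi_1)=t^2.
\]
The instability will come from an arc of this ellipse. As $w\to 0$ the ellipse shrinks to a point, which is why it leaves no trace in $p_\rho$.

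\subsection{A model system}

Let $\beta(\sigma)$ be the analytic function near $\sigma=1$ with
\[
(1-\beta)(1+3\beta)=\sigma^2,\qquad\beta(1)=0,
\]
and let $\varphi$ be a real primitive of $\beta$. Fix $c_0\geq 3\nu+1$ larger than the propagation speed of $P_{1,e,b}$ for all constants $|e|\leq 1$, in the region $|t|,|x|\leq 2$. For small $T>0$ put
\[
\mathcal D_T=\{1\leq t\leq 1+T,\ |x|\leq T+c_0(1+T-t)\}.
\]
Take parameters $\eta,\zeta\in\C$ and $\gamma>0$, and let $\mathcal L=\dif_t-\dif_x+\zeta x^2$. In $\mathcal D_T$ consider
\begin{equation}\label{eq:sys}
\begin{aligned}
(\mathcal L-a_i\dif_x)u_i&=a_i\eta\big(v_i-(1-\beta)u_i\big)&&(i\leq k),\\
(\mathcal L+3a_i\dif_x)v_i&=a_i\eta\big(R^2u_i-(1+3\beta)v_i\big)+2\gamma u_{i+1}&&(i\leq k),\\
\mathcal Lu_i&=\gamma u_{i+1}&&(k<i\leq\nu),
\end{aligned}
\end{equation}
where $\beta=\beta(t+x)$ and $u_{\nu+1}=u_1$. All unknowns equal $1$ at $t=1$. We list them cyclically as
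\[
(U_j)_{j\in{\mathbb Z}/m{\mathbb Z}}=(u_1,v_1,\ldots,u_k,v_k,u_{k+1},\ldots,u_\nu).
\]
The principal part of the equation for $U_j$ is $\dif_t+\sigma_j\dif_x$, with a constant speed $|\sigma_j|\leq c_0$. So there is a unique smooth solution, and
\[
F(\eta,\zeta,\gamma)=\int_{-T}^T\sum_jU_j(1+T,x)\,dx
\]
is entire in $(\eta,\zeta)$. Eliminating all unknowns except $u_1$ shows that, for constants $e,b$ and $\eta\neq 0$,
\begin{equation}\label{eq:elim}
P_{1,e,b}\big(\exp(\eta x_2+\eta\varphi(t+x))\,u_1\big)=0\quad\text{if}\quad\zeta=e\eta,\quad b=\gamma^\nu\eta^{1-\nu}\prod_{i\leq k}2a_i.
\end{equation}
We need growth for imaginary $\eta$. We shall obtain it from real $\eta$, where the system preserves positivity. In the next two lemmas $C$ is independent of $T$ and of the parameters.

\begin{lem}\label{lem:up}
If $\re\zeta\geq\nu\,\re\eta\geq 0$, then $|F|\leq C\exp((1+CT)\gamma T)$.
\end{lem}

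\begin{proof}
Put $\tilde v_i=v_i/R$ and differentiate in $t$ the integral of
\[
Q=\tfrac12\sum_{i\leq k}(|u_i|^2+|\tilde v_i|^2)+\sum_{i>k}|u_i|^2
\]
over the sections of $\mathcal D_T$. The boundary terms are nonpositive, and the derivatives of $R$ contribute at most $CQ$. For $i\leq k$ the terms containing $\eta$ are
\[
-a_i\,\re\eta\,\big((1-\beta)|u_i|^2+(1+3\beta)|\tilde v_i|^2-2R\,\re(\bar u_i\tilde v_i)\big).
\]
Since $(1-\beta)(1+3\beta)=(t+x)^2$ and $0\leq R-(t+x)\leq x^2$, this is at most $\nu\,\re\eta\;x^2(|u_i|^2+|\tilde v_i|^2)$. It is therefore absorbed by the terms containing $\zeta$. As $R=1+O(T)$, the terms containing $\gamma$ are at most
\[
(1+CT)\gamma\Big(\sum_{i\leq k}(|\tilde v_i|^2+|u_{i+1}|^2)+\sum_{i>k}(|u_i|^2+|u_{i+1}|^2)\Big)=2(1+CT)\gamma Q.
\]
Gronwall's inequality gives the result.
\end{proof}

\begin{lem}\label{lem:low}
Fix $\gamma_0>0$ and let $\gamma=\gamma_0\lambda^{1-1/\nu}$. Then
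\[
\liminf_{\lambda\to+\infty}\frac{\log F(\lambda,2\nu\lambda,\gamma)}{\gamma T}\geq 1-CT.
\]
\end{lem}

\begin{proof}
The off-diagonal coefficients of \eqref{eq:sys} are now nonnegative, so all $U_j$ are positive. We estimate an average of $\log U_j$, as in the Donsker--Varadhan formula \cite{DV}. With $\beta=\beta(t)$, put
\[
\pi'=\frac{1+3\beta}{2\nu(1-3\beta)},\qquad\pi''=\frac{1-\beta}{2\nu(1-3\beta)},\qquad\pi'''=\frac{1-k(\pi'+\pi'')}{\mu}.
\]
Let $\pi_j(t)$ be $\pi'$, $\pi''$ or $\pi'''$ according as $U_j$ is some $u_i$ with $i\leq k$, some $v_i$, or some $u_i$ with $i>k$. Each of $2\pi'$, $2\pi''$, $\pi'''$ equals $1/\nu+O(T)$, and
\begin{equation}\label{eq:pi}
\sum_j\pi_j=1,\qquad\sum_j\sigma_j\pi_j=-1+\nu(3\pi''-\pi')=0.
\end{equation}
Let $\delta=\lambda^{-1/3}$. Since $\nu\geq 2$, we have $\delta^{-1}=\lambda\delta^2=o(\gamma)$; also $\gamma=o(\lambda)$. Take $\chi(x)=\delta^{-1}\chi_0(x/\delta)^2$, where $\chi_0\in C_0^\infty(-1,1)$ is real and even and $\int\chi=1$. Define
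\[
S(t)=\int\chi\sum_j\pi_j\log U_j\,dx,\qquad r_j=U_{j+1}/U_j.
\]
Then $S(1)=0$ and $\prod_jr_j=1$. Integration by parts gives
\[
\frac{dS}{dt}=\int\chi\sum_j\pi_j\frac{(\dif_t+\sigma_j\dif_x)U_j}{U_j}\,dx+\int\sum_j(\chi\,\dif_t\pi_j+\sigma_j\pi_j\dif_x\chi)\log U_j\,dx.
\]
By \eqref{eq:pi} the coefficients in the second integrand sum to zero. Its modulus is thus at most $C(\chi+|\dif_x\chi|)\sum|\log r_j|$. We have
\[
\sum|\log r_j|=2\sum\log_+r_j\leq 2\sum r_j^{1/2},\qquad\chi+|\dif_x\chi|\leq C\delta^{-3/2}\chi^{1/2}.
\]
As $\chi$ is supported in $|x|\leq\delta$, the second integral is at least $-C\delta^{-1}\int\chi\,(1+\sum r_j)\,dx$.

Call the $k$ ratios $v_i/u_i$ fast and the other $\nu$ ratios slow. By \eqref{eq:sys}, a slow ratio occurs in the first integrand with coefficient $2\pi''\gamma\chi$ or $\pi'''\gamma\chi$. Put
\[
\vartheta=\gamma\min\{2\pi'',\pi'''\}-C\delta^{-1}=(1/\nu+O(T)+o(1))\gamma.
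\]
The inequality of arithmetic and geometric means gives $\sum_{\rm slow}r_j\geq m-\sum_{\rm fast}r_j$. The term $\zeta x^2$ contributes $O(\lambda\delta^2)$. Hence
\begin{multline*}
\frac{dS}{dt}\geq m\vartheta-o(\gamma)+\sum_{i\leq k}\int\chi\Big\{(a_i\lambda\pi'-\vartheta-C\delta^{-1})\frac{v_i}{u_i}+a_i\lambda\pi''R^2\frac{u_i}{v_i}\\
-a_i\lambda\big[\pi'(1-\beta(t+x))+\pi''(1+3\beta(t+x))\big]\Big\}dx.
\end{multline*}
By the same inequality, and because $\vartheta=o(\lambda)$, the sum of the first two terms in braces is at least
\[
2a_i\lambda R(\pi'\pi'')^{1/2}-(1+CT+o(1))\vartheta.
\]
The smooth function
\[
2R(\pi'\pi'')^{1/2}-\pi'(1-\beta(t+x))-\pi''(1+3\beta(t+x))
\]
vanishes at $x=0$, where $R=t$ and $(1-\beta)(1+3\beta)=t^2$. Since $\chi$ is even, its integral against $\chi$ is $O(\delta^2)$. Using $m-k=\nu$, we conclude that
\[
dS/dt\geq(1-CT-o(1))\gamma.
\]
Finally, Jensen's inequality gives $\exp S(1+T)\leq C\delta^{-1}F$ once $\delta\leq T$.
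\end{proof}

\begin{pro}\label{pro:model}
For every $\epsilon>0$ there are $T\in(0,\epsilon)$, constants $e\in\R$ and $b\in\C$ of modulus less than $\epsilon$, and $\omega,\gamma_0>0$ with the following property. The parameters
\[
\eta=i\omega\lambda,\qquad\zeta=e\eta,\qquad\gamma=\gamma_0\lambda^{1-1/\nu}
\]
satisfy the conditions in \eqref{eq:elim}, and $|F|\geq\exp(\gamma T/2)$ along a sequence $\lambda\to+\infty$.
\end{pro}

\begin{proof}
Put $f_\lambda(z)=F(\lambda z,\nu\lambda(z+1/z),\gamma)$. At $z=i\omega$ the conditions in \eqref{eq:elim} hold with
\[
e=\nu(1-\omega^{-2}),\qquad b=\gamma_0^\nu(i\omega)^{1-\nu}\prod_{j\leq k}2a_j,
\]
and these do not depend on $\lambda$. Choose an interval $I\subset(0,\infty)$ around $1$, and then $\gamma_0$, so that $|e|,|b|<\epsilon$ for $\omega\in I$.

The function $f_\lambda$ is holomorphic for $z\neq 0$, and it is bounded in $\re z\geq 0$ by Lemma \ref{lem:up}. Hence
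\[
\log|f_\lambda(1)|\leq\frac1\pi\int_\R\log|f_\lambda(i\omega)|\,\frac{d\omega}{1+\omega^2}.
\]
Let $g(\omega)=\limsup(\gamma T)^{-1}\log|f_\lambda(i\omega)|$, as $\lambda\to\infty$ through the integers. Lemmas \ref{lem:up} and \ref{lem:low} and Fatou's lemma give
\[
g\leq 1+CT,\qquad\frac1\pi\int_\R\frac{g(\omega)\,d\omega}{1+\omega^2}\geq 1-CT.
\]
If $T$ is small enough, depending on $I$, these force $g(\omega)>1/2$ for some $\omega\in I$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}}

For $j\geq 1$ let $w_j=\exp(-2^{j^2})$. Take $T_j,e_j,b_j$ from Proposition \ref{pro:model} with $\epsilon=w_j^2$. Choose a real $\chi\in\bigcap_{s>1}G_0^s(-1/4,1/4)$ equal to $1$ on $[-1/8,1/8]$. The functions $\chi_j(x_2)=\chi(2^jx_2-1)$ have disjoint supports. Put
\[
w=\sum_jw_j\chi_j,\qquad e=\sum_jw_j^{-1}e_j\chi_j,\qquad b=\sum_jw_j^{m-2}b_j\chi_j.
\]
Since $2^{jl}\leq l!^{\sigma}\exp(\sigma2^{j/\sigma})$ for every $\sigma>0$, these functions belong to every $G^s$, $s>1$, and are flat at $0$. Lemma \ref{lem:geom} gives (i) and (ii), and Theorem \ref{thm:main} gives $G(p)\geq\nu/(\nu-1)$.

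Suppose that the Cauchy problem for $P_{w,e,b}$ is well-posed in $G^s$. Where $\chi_j=1$, the substitution
\[
(t,x,x_2)\mapsto(w_jt,\ w_jx,\ 2^{-j}+w_j^2x_2)
\]
turns $P_{w,e,b}$ into $w_j^{-m}P_{1,e_j,b_j}$. Fix $j$ so large that the initial time $\tau=w_j$ is admissible, and that the substitution maps
\[
\tilde{\mathcal D}=\{1\leq t\leq 1+T_j,\ |(x,x_2)|\leq T_j+c_0(1+T_j-t)\}
\]
into the interior of $\Omega_\tau\cap\{\chi_j=1\}$. We work in the rescaled variables.

Let $u^\lambda$ be the solutions \eqref{eq:elim} of $P_{1,e_j,b_j}u=0$ supplied by Proposition \ref{pro:model}. By \eqref{eq:sys}, every unknown of the system is obtained from $u_1$ by a differential operator of order less than $m$, whose coefficients grow at most polynomially in $\lambda$. So along a sequence $\lambda\to\infty$,
\begin{equation}\label{eq:growth}
\|u^\lambda\|_{C^m(\tilde{\mathcal D})}\geq\exp(c\lambda^{1-1/\nu}).
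\end{equation}

The Cauchy data of $u^\lambda$ at $t=1$ are $\exp(i\omega\lambda(x_2+\varphi(1+x)))$ times polynomials in $(\lambda,\gamma)$, with coefficients analytic in $x$. Multiply them by a Gevrey cutoff equal to $1$ on the base of $\tilde{\mathcal D}$. The resulting data have norm at most $C\exp(C\lambda^{1/s})$ in a fixed Banach space of compactly supported $G^s$ functions. By the Holmgren--John uniqueness theorem, the solution with these data agrees with $u^\lambda$ in $\tilde{\mathcal D}$. The closed graph theorem then gives
\[
\|u^\lambda\|_{C^m(\tilde{\mathcal D})}\leq C\exp(C\lambda^{1/s}).
\]
Comparison with \eqref{eq:growth} shows that $s\leq\nu/(\nu-1)$. This proves (iii).\qed

\section{Appendix}

We shall use the following consequence of \eqref{eq:T}:
\begin{equation}\label{eq:shift}
T_h(e^{ix\cdot\zeta}u)(x,\xi)=e^{ix\cdot\zeta}\,T_hu(x,\xi-h\zeta).
\end{equation}

\subsection{Proof of Lemma \ref{lem:WF}}

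For $u\in G_0^s$, the Fourier decay of $u$ and \eqref{eq:T} show that $\WF_s(u)$ is empty. For any $u\in\mathcal E'$,
\[
T_hu(x,\xi)=(2\pi h)^{-N/2}\big\langle u,\ e^{i(x-\cdot)\cdot\xi/h-(x-\cdot)^2/2h}\big\rangle.
\]
The action of $u$ on an entire function is bounded by the supremum of that function over any complex neighborhood of ${\rm supp}\,u$. Hence
\begin{equation}\label{eq:off}
|T_hu(x,\xi)|\leq Ce^{-c(1+|x|^2)/h}
\end{equation}
for bounded $\xi$ and for $x$ outside a neighborhood of ${\rm supp}\,u$. Splitting $u$ with a cutoff proves the first assertion.

For the converse, compactness gives $|T_hu|\leq C\exp(-ch^{-1/s})$ for $|\xi|$ near $1$ and $x$ in a neighborhood $O$ of $\bar x$. Let $\chi\in G_0^{s_0}(O)$. By \eqref{eq:shift},
\[
|T_h(\chi u)(x,\xi)|\leq\int|\hat\chi(\zeta)|\,|T_hu(x,\xi-h\zeta)|\,d\zeta.
\]
For $x\in O$ and $|\xi|=1$ this is $O(\exp(-ch^{-1/s}))$, where we use \eqref{eq:apriori} in the region $|\zeta|\geq c/h$. For $x\notin O$ we apply \eqref{eq:off} to $\chi u$. Since
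\[
\widehat{\chi u}(\xi/h)=\int e^{-ix\cdot\xi/h}\,T_h(\chi u)(x,\xi)\,dx,
\]
it follows that $\chi u\in G^s$.\qed

\subsection{Proof of Proposition \ref{pro:conj}}

The function
\[
\mathcal U(z)=(2\pi)^{-N}\int e^{iz\cdot\eta-h|\eta|^2/2}\,\hat u(\eta)\,d\eta
\]
is entire, and $T_hu(x,\xi)=e^{-|\xi|^2/2h}\,\mathcal U(x-i\xi)$. For an arbitrary point $Z=(x,\xi)$ put $\omega=\nabla_x\Phi(Z)+i\nabla_\xi\Phi(Z)$ and
\[
g(z)=\exp\Big(-\frac{|\xi|^2/2+\Phi(Z)+(i\xi+\omega)\cdot z}{h}\Big)\,\mathcal U(x-i\xi+z).
\]
Then $g(0)=V(Z)$. For $X=(X',X'')\in\R^{2N}$ and $z=X'-iX''$,
\[
|g(z)|=|V(Z+X)|\exp\frac{|X''|^2/2+\Phi(Z+X)-\Phi(Z)-\nabla\Phi(Z)\cdot X}{h}.
\]
So $|g(z)|\leq CV^*(Z)$ for $|z|\leq 2h^{1/2}$. Cauchy's inequalities give
\begin{equation}\label{eq:cauchy}
|(hD)^\beta g(z)|\leq C_\beta h^{|\beta|/2}V^*(Z),\qquad|z|\leq h^{1/2}.
\end{equation}
Derivatives commute with the map $u\mapsto\mathcal U$. Together with \eqref{eq:shift}, this yields
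\begin{equation}\label{eq:id}
e^{-\Phi(Z)/h}\,T_h\big(e^{ix\cdot\zeta}(hD)^\alpha u\big)(Z)=e^{ix\cdot\zeta}\sum_\beta\frac{\dif_\xi^\beta(\xi^\alpha)}{\beta!}E_\beta(\zeta),
\end{equation}
where
\[
E_\beta(\zeta)=e^{i\omega\cdot\zeta-h\zeta\cdot\zeta/2}\,\big[(hD-i\omega)^\beta g\big](ih\zeta).
\]

Each coefficient of $P$ is a constant plus a function in $G_0^{s_0}$. Thus $a_\alpha(x)=\int e^{ix\cdot\zeta}\,d\mathsf m_\alpha(\zeta)$, where $\mathsf m_\alpha$ is a point mass at $0$ plus a density bounded by $C\exp(-c|\zeta|^{1/s_0})$. We obtain $e^{-\Phi/h}T_h(h^MPu)$ by integrating \eqref{eq:id} against $h^{M-|\alpha|}d\mathsf m_\alpha$ and summing over $\alpha$.

\emph{The region $|\zeta|\geq 1/y$.} From \eqref{eq:cauchy} and \eqref{eq:id} with $\zeta=0$ we have, at every point,
\[
e^{-\Phi/h}|T_h((hD)^\alpha u)|\leq C\langle\xi\rangle^{|\alpha|}V^*.
\]
Apply this at $(x,\xi-h\zeta)$ and use \eqref{eq:shift} and \eqref{eq:Phi}. The left side of \eqref{eq:id} is then bounded by
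\[
C\langle\zeta\rangle^Me^{C_0|\zeta|^{\kappa_1}}V^*(x,\xi-h\zeta).
\]
As $\kappa_1<1/s_0$, this region gives the integral in the statement.

\emph{The region $|\zeta|\leq 1/y$.} Recall that $|\omega|\leq C_0y$ and $h^{1/2}\leq y$. For complex $|\zeta|\leq 1/y$, \eqref{eq:cauchy} gives
\[
E_\beta(\zeta)=e^{i\omega\cdot\zeta}(-i\omega)^\beta V(Z)+O(h^{1/2}y^{|\beta|-1})V^*(Z).
\]
In particular $|E_\beta|\leq Cy^{|\beta|}V^*(Z)$, so the terms with $|\alpha|<M$ contribute $O(h)V^*(Z)$. By Cauchy's inequalities and the Schwarz lemma,
\begin{gather*}
E_\beta(\zeta)=\sum_{|\gamma|\leq M}c_{\beta\gamma}(i\zeta)^\gamma+O\big((y|\zeta|)^{M+1}\big)V^*(Z),\\
c_{\beta\gamma}=\frac{\omega^\gamma(-i\omega)^\beta}{\gamma!}V(Z)+O(h^{1/2}y^{|\beta|+|\gamma|-1})V^*(Z).
\end{gather*}
We integrate against $d\mathsf m_\alpha$, $|\alpha|=M$, and extend the integral of the polynomial part to all $\zeta$. The result is
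\[
\sum_{|\beta|,|\gamma|\leq M}\frac{c_{\beta\gamma}}{\beta!}\,\dif_x^\gamma\dif_\xi^\beta p(Z)+O(y^{M+1})V^*(Z).
\]
By \eqref{eq:der} and $y^M\leq W(Z,y)$, this equals
\[
p^Z(\omega,-i\omega)V(Z)+O\big((y+h^{1/2}/y)W(Z,y)\big)V^*(Z).
\]
Since $(\omega,-i\omega)=\nabla\Phi(Z)-iJ\nabla\Phi(Z)$, the proposition follows.\qed

\begin{thebibliography}{99}

\bibitem{BN3}
{\sc E.Bernardi and T.Nishitani;} {\it On the Cauchy problem for noneffectively hyperbolic operators. The Gevrey 3 well-posedness}, J. Hyperbolic Differ. Equ. {\bf 8} (2011), 615--650.

\bibitem{BN4}
{\sc E.Bernardi and T.Nishitani;} {\it On the Cauchy problem for noneffectively hyperbolic operators: The Gevrey 4 well-posedness}, Kyoto J. Math. {\bf 51} (2011), 767--810.

\bibitem{Br1}
{\sc M.D.Bronshtein;} {\it Smoothness of roots of polynomials depending on parameters}, Sibirsk. Mat. Zh. {\bf 20} (1979), 493--501.

\bibitem{Br2}
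{\sc M.D.Bronshtein;} {\it The Cauchy problem for hyperbolic operators with characteristics of variable multiplicity}, Trudy Moskov. Mat. Obshch. {\bf 41} (1980), 83--99.

\bibitem{DV}
{\sc M.D.Donsker and S.R.S.Varadhan;} {\it On a variational formula for the principal eigenvalue for operators with maximum principle}, Proc. Nat. Acad. Sci. U.S.A. {\bf 72} (1975), 780--783.

\bibitem{Ho}
{\sc L.H\"ormander;} The analysis of linear partial differential operators, I, Springer, Berlin, 1983.

\bibitem{Iv}
{\sc V.Ja.Ivrii;} {\it Conditions for correctness in Gevrey classes of the Cauchy problem for weakly hyperbolic equations}, Siberian Math. J. {\bf 17} (1976), 422--435; {\it Cauchy problem conditions for hyperbolic operators with characteristics of variable multiplicity for Gevrey classes}, ibid., 921--931.

\bibitem{KW}
{\sc K.Kajitani and S.Wakabayashi;} {\it Microhyperbolic operators in Gevrey classes}, Publ. Res. Inst. Math. Sci. {\bf 25} (1989), 169--221.

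\bibitem{KWN}
{\sc K.Kajitani, S.Wakabayashi and T.Nishitani;} {\it The Cauchy problem for hyperbolic operators of strong type}, Duke Math. J. {\bf 75} (1994), 353--408.

\bibitem{Ko}
{\sc H.Komatsu;} {\it An analogue of the Cauchy--Kowalevsky theorem for ultradifferentiable functions and a division theorem for ultradistributions as its dual}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 26} (1979), 239--254.

\bibitem{Ma}
{\sc A.Martinez;} An introduction to semiclassical and microlocal analysis, Springer, New York, 2002.

\bibitem{Ni17}
{\sc T.Nishitani;} {\it On the Gevrey strong hyperbolicity}, Osaka J. Math. {\bf 54} (2017), 383--408.

\bibitem{Ni24}
{\sc T.Nishitani;} {\it A more direct way to the Cauchy problem for effectively hyperbolic operators}, J. Pseudo-Differ. Oper. Appl. {\bf 15} (2024), Article 20.

\bibitem{Ni26}
{\sc T.Nishitani;} {\it A completion of our earlier work on the Cauchy problem for non-effectively hyperbolic operators}, arXiv:2602.23591 (2026).

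\bibitem{Sj}
{\sc J.Sj\"ostrand;} {\it Singularit\'es analytiques microlocales}, Ast\'erisque {\bf 95} (1982), 1--166.

\bibitem{Wa}
{\sc S.Wakabayashi;} {\it Singularities of solutions of the Cauchy problem for hyperbolic systems in Gevrey classes}, Japan. J. Math. {\bf 11} (1985), 157--201.

\end{thebibliography}
\end{document}
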